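\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fO}{{\mathfrak O}}
\newcommand{\fN}{{\mathfrak N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Quotients of Gold Exponents and Their Cross-Correlation Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $m$, the decimations $(2^{5k}+1)/(2^k+1)$ and $(2^{5k}+1)/(2^{3k}+1)$ of a binary
m-sequence of period $2^m-1$ are known to have at most five cross-correlation values. The
frequencies of these values have been open, apart from $k=1$ in the first family. In this paper
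they are obtained for every $k$ prime to $m$: in closed form for the first family, and in terms
of the number of points on one explicit curve for the second. The main tool is a general theorem.
Over any finite field, the distribution of the bilinear forms of a generalized Gabidulin code into
congruence classes does not depend on the generator of the Galois group that defines the code.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\alpha$ be a primitive element of $\gf_{2^m}$ and let $\tr$ be the absolute trace. The
sequence $(\tr(\alpha^i))$ is a binary m-sequence. If $\gcd(d,2^m-1)=1$, so is its decimation
$(\tr(\alpha^{di}))$, and the cross correlation of the two is
$$
C_d(\tau)=\sum_{i=0}^{2^m-2}(-1)^{\tr(\alpha^{i+\tau}+\alpha^{di})},\qquad 0\le\tau\le 2^m-2 .
$$
The multiset of these numbers is the cross-correlation distribution of $d$. Knowing it amounts to
knowing the weight distribution of the cyclic code with zeros $\alpha$ and $\alpha^d$. The survey
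\cite{HL} describes the few families for which it has been found, and \cite{XY,XLZH} contain
recent progress for even $m$.

For odd $m$, a classical source of decimations is the quotient of two Gold exponents,
\begin{equation}\label{eqn-d}
d_k=\frac{2^{tk}+1}{2^{sk}+1} \pmod{2^m-1}.
\end{equation}
The pair $(s,t)=(1,3)$ gives the three-valued Kasami--Welch decimations. Niho \cite{Niho}
conjectured that, under certain assumptions, the case $s=1$ gives at most five values. This is false
in general \cite{LLM}. The bound of five values does hold for the pairs $(1,2)$, $(1,5)$ and $(3,5)$
\cite{Kasami,Bracken}, and the problem is then to find the frequencies; see \cite[Section 5]{HL}.

For $(1,2)$, Johansen and Helleseth \cite{JH} solved the case $k=1$. Johansen, Helleseth and
Kholosha \cite{JHK} solved $k=2$ and predicted the same answer for all $k$ prime to $m$, and
$k=3$ was settled in \cite{LHL}. For $(1,5)$, Boston and McGuire \cite{BM} solved $k=1$ and left the
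infinite family open. For $(3,5)$ we know of no result for general $m$. The difficulty is that the
answer involves the zeta function of a curve whose degree grows exponentially with $k$.

The objective of this paper is to treat the pairs $(1,5)$ and $(3,5)$ for all $k$ prime to $m$. We
follow the plan that Zhou, Ding, Luo and Zhang \cite{ZDLZ} used for a family of five-weight cyclic
codes. A rank bound for quadratic forms leaves five values, four power moments give their
frequencies, and everything rests on showing that one system in four unknowns has a number of
solutions independent of $k$. In \cite{ZDLZ} that system is solved by parametrizing conics. We
prove the independence without solving the system, as a consequence of a theorem on bilinear forms
(Theorem \ref{thm-key}). That theorem applies to every code whose exponents are $q^{ki}+1$, with $i$ in an
arithmetic progression of step prime to the degree of the field. Independence of $k$ was known for
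the progressions $0,1,2,\ldots$ and $1,3,5,\ldots$, where the distribution is forced by rank
bounds \cite{Kasami,Schmidt}.

The proof of Theorem \ref{thm-key} draws on several classical ideas: counting matrices by counting
lattices \cite{LM}, the asymmetry of a bilinear form \cite{Riehm}, and the comparison of two algebras
through their common maximal subfields \cite{JL}. Central quotients of skew polynomial rings
were used for rank-metric codes in \cite{Sheekey}, and with an involution in \cite{SZ}.

Section \ref{sec-family} attaches exponential sums to the decimations. Section \ref{sec-prelim}
collects the known results that we need. Section \ref{sec-dist} derives the distributions, and
Section \ref{sec-concl} gives an application to cyclic codes and says what remains open. Two longer
proofs are placed in the appendices.

\section{The family of decimations}\label{sec-family}

Let $m\ge5$ be odd, $Q=2^m$ and $\chi(x)=(-1)^{\tr(x)}$. Let $0\le s<t$ and $k\ge1$. Every $2^i+1$
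is prime to $Q-1$, so (\ref{eqn-d}) defines a decimation. For $a,b\in\gf_Q$ put
\begin{equation}\label{eqn-S}
S(a,b)=\sum_{y\in\gf_Q}\chi\big(ay^{2^{sk}+1}+by^{2^{tk}+1}\big)
=\sum_{x\in\gf_Q}\chi\big(ax+bx^{d_k}\big).
\end{equation}
Then $S(0,0)=Q$, and $S(a,b)=0$ if exactly one of $a,b$ is zero. For each $b\ne0$, rescaling $x$
shows that the numbers $S(a,b)$, $a\ne0$, are the numbers $C_{d_k}(\tau)+1$ in some order. So the
distribution of $S$ and that of $C_{d_k}$ determine each other.

Let $\fN_r$ be the number of solutions in $\gf_Q^r$ of
\begin{equation}\label{eqn-system}
\sum_{i=1}^r y_i^{2^{sk}+1}=\sum_{i=1}^r y_i^{2^{tk}+1}=0 .
\end{equation}
Orthogonality of characters gives $\sum_{a,b}S(a,b)^r=Q^2\fN_r$, and hence
\begin{equation}\label{eqn-moment}
\sum_\tau\big(C_{d_k}(\tau)+1\big)^r=\frac{Q^2\fN_r-Q^r}{Q-1}.
\end{equation}

\section{Mathematical foundations}\label{sec-prelim}

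\begin{definition}
Bilinear forms $B,B'$ on vector spaces over $\gf_q$ are congruent if $B'(gx,gy)=B(x,y)$ for some
linear isomorphism $g$. The forms need not be symmetric or nondegenerate.
\end{definition}

The congruence class of $B$ determines the quadratic form $B(x,x)$ up to a change of variables, and
therefore its rank, its type and its exponential sum. The next result comes from a rank bound for the
quadratic forms in (\ref{eqn-S}). It is due to Kasami \cite{Kasami} and Bracken \cite{Bracken}; see
\cite[Theorem 8]{HL}.

\begin{lemma}\label{lem-five}
If $(s,t)=(1,5)$ or $(3,5)$ and $\gcd(k,m)=1$, then
$C_{d_k}(\tau)+1\in\{0,\pm2^{(m+1)/2},\pm2^{(m+3)/2}\}$.
\end{lemma}

Let $K_m=\sum_{x\ne0}\chi(x+x^{-1})$ and $G_m=\sum_{x\ne0}\chi(x^3+x^{-1})$. As recalled in
\cite{LHL}, the corresponding curves have $L$-polynomials $1+T+2T^2$ and $1+T+2T^3+4T^4$. Thus
\begin{align*}
K_m&=-K_{m-1}-2K_{m-2}, & (K_1,K_2)&=(1,3),\\
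G_m&=-G_{m-1}-2G_{m-3}-4G_{m-4}, & (G_1,G_2,G_3,G_4)&=(1,-1,7,7).
\end{align*}
Let $A_m(c)$ be the number of solutions in $\gf_Q^4$ of
\begin{equation}\label{eqn-A}
\sum_{i=1}^4x_i=1,\qquad \sum_{i=1}^4x_i^3=0,\qquad \sum_{i=1}^4x_i^c=0 .
\end{equation}
Part (a) below is from \cite{JH} and part (b) is from \cite{BM}.

\begin{lemma}\label{lem-known}
Let $m\ge5$ be odd.
\begin{itemize}
\item[(a)] $A_m(5)=2^m+1+3G_m-2K_m-\left(\frac2m\right)2^{(m+3)/2}$, where $\left(\frac2m\right)$ is
the Jacobi symbol.
\item[(b)] The binary cyclic codes of length $2^m-1$ with zeros $\alpha^3,\alpha^5$ and with zeros
$\alpha,\alpha^{11}$ have the same weight distribution.
\end{itemize}
\end{lemma}

\section{The cross-correlation distributions}\label{sec-dist}

We need $\fN_1,\ldots,\fN_4$. Since $y\mapsto y^{2^{sk}+1}$ is a bijection, $\fN_1=1$ and $\fN_2=Q$.

\begin{lemma}\label{lem-N3}
Let $(s,t)=(1,5)$ or $(3,5)$ and $\gcd(k,m)=1$. Put $\varepsilon=1$ if $(s,t)=(1,5)$ and $3\mid m$,
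and $\varepsilon=0$ otherwise. Then $\fN_3=1+(Q-1)(3+6\varepsilon)$.
\end{lemma}

\begin{IEEEproof}
Let $v_0\in\gf_Q^3$ be a nonzero solution of (\ref{eqn-system}), and let $v_i$ be its coordinatewise
$2^{ik}$-th power. Then $v_i\cdot v_{i+s}=v_i\cdot v_{i+t}=0$ for all $i\in\mathbb Z$. So $v_0$ and
$v_{t-s}$ are both orthogonal to $v_{-s}$ and $v_t$. In dimension three, one of these two pairs must
be linearly dependent. As $\gcd(t-s,m)=1$, in either case the projective point $[v_0]$ is defined over the
field with $2^{\gcd(s+t,m)}=2+6\varepsilon$ elements. Over that field the two equations are
equivalent, and the first has $3+6\varepsilon$ projective solutions because $y^{2^{sk}+1}$ is a bijection.
\end{IEEEproof}

The count $\fN_4$ rests on the following theorem. It holds in every characteristic and is
proved in Appendix I.

\begin{theorem}\label{thm-key}
Let $q$ be a prime power, $n\ge1$, and let $I$ be a finite set of consecutive integers. For a generator
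$\sigma$ of ${\rm Gal}(\gf_{q^n}/\gf_q)$ and ${\bf a}=(a_i)_{i\in I}\in\gf_{q^n}^I$, put
$$
B_{\sigma,{\bf a}}(x,y)=\tr_{\gf_{q^n}/\gf_q}\Big(x\sum_{i\in I}a_i\sigma^i(y)\Big).
$$
For every congruence class $\mathfrak c$, the number of ${\bf a}$ with
$B_{\sigma,{\bf a}}\in\mathfrak c$ is the same for all generators $\sigma$.
\end{theorem}

\begin{theorem}\label{thm-indep}
Let $e=\gcd(k,m)$ and $n=m/e$. If $t-s$ or $t+s$ is prime to $n$, then $d_k$ and $d_e$ have the same
cross-correlation distribution.
\end{theorem}

\begin{IEEEproof}
Let $q=2^e$. The map $\theta(y)=y^{2^k}$ generates ${\rm Gal}(\gf_Q/\gf_q)$. Since
$\tr(ay\theta^s(y))=\tr(\theta^{-s}(a)y\theta^{-s}(y))$, we may replace $s$ by $-s$ and assume that
$u=t-s$ is prime to $n$. Choose $j$ with $ju\equiv s\pmod n$ and put $\sigma=\theta^u$. Then
$\theta^s=\sigma^j$ and $\theta^t=\sigma^{j+1}$, so with $I=\{j,j+1\}$,
$$
S(a,b)=\sum_{y\in\gf_Q}(-1)^{\tr_{\gf_q/\gf_2}(B_{\sigma,(a,b)}(y,y))}.
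$$
This sum depends only on the congruence class of $B_{\sigma,(a,b)}$. Replacing $k$ by $e$ changes
$\sigma$ but not $I$, so Theorem \ref{thm-key} applies.
\end{IEEEproof}

The hypothesis holds for all odd $m$ when $(s,t)$ is $(1,5)$, $(3,5)$ or $(1,2)$. In the last case we get
the independence predicted in \cite{JHK}. It also holds for all $(s,t)$ with $\gcd(s,t,n)=1$ when $n$ is
a prime power.

\begin{lemma}\label{lem-N4}
Let $\gcd(k,m)=1$. Put $A=A_m(5)$ if $(s,t)=(1,5)$, and $A=A_m(11)$ if $(s,t)=(3,5)$. Then
$\fN_4=Q(3Q-2)+(Q-1)A$.
\end{lemma}

\begin{IEEEproof}
By Theorem \ref{thm-indep} and (\ref{eqn-moment}) we may take $k=1$. We claim that $\fN_4$ is the number of
solutions of
\begin{equation}\label{eqn-3c}
\sum_{i=1}^4x_i^3=\sum_{i=1}^4x_i^c=0,
\end{equation}
with $c=5$ for $(1,5)$ and $c=11$ for $(3,5)$. For $(3,5)$, substitute $x_i=y_i^3$. For $(1,5)$ we have
$d_1=11$. By Lemma \ref{lem-known}(b) and the MacWilliams identities, the sums
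$\sum_x\chi(ax+bx^{11})$ and $\sum_x\chi(ax^3+bx^5)$ have the same distribution. Comparing their fourth
moments proves the claim.

If $\sum x_i=0$, then $\sum x_i^3=(x_1+x_2)(x_1+x_3)(x_2+x_3)$. So the solutions of (\ref{eqn-3c}) with
$\sum x_i=0$ are the $Q(3Q-2)$ quadruples made of two equal pairs. The others are the nonzero multiples
of the solutions of (\ref{eqn-A}).
\end{IEEEproof}

\begin{lemma}\label{lem-curve}
For $c=11$, the system (\ref{eqn-A}) defines a smooth, absolutely irreducible curve over $\gf_2$. Its
smooth projective model $\mathcal X$ has genus $115$. For odd $m$, $A_m(11)=\#\mathcal X(\gf_Q)-6$ if
$3\mid m$, and $A_m(11)=\#\mathcal X(\gf_Q)$ otherwise.
\end{lemma}

\begin{IEEEproof}
See Appendix II.
\end{IEEEproof}

We can now give the distributions.

\begin{theorem}\label{thm-main}
Let $m\ge5$ be odd and let $k$ be any positive integer prime to $m$. The cross-correlation
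distribution of $d$ is given by Table \ref{tab-dist} in the following two cases.
\begin{itemize}
\item[(i)] $d=(2^{5k}+1)/(2^k+1)$. Here
$$
A=2^m+1+3G_m-2K_m-\left(\tfrac2m\right)2^{(m+3)/2},
$$
and $\varepsilon=1$ if $3\mid m$, while $\varepsilon=0$ otherwise.
\item[(ii)] $d=(2^{5k}+1)/(2^{3k}+1)$. Here $\varepsilon=0$, and $A=A_m(11)$ is given by Lemma
\ref{lem-curve}. In particular $|A-2^m-1|\le230\cdot2^{m/2}+6$, and all five values occur when $m\ge17$.
\end{itemize}
\end{theorem}

\begin{table}[!t]
\renewcommand{\arraystretch}{1.6}
\centering
\caption{Cross-Correlation Distribution in Theorem \ref{thm-main}}\label{tab-dist}
\begin{tabular}{|l|l|}
\hline
Value & Frequency\\
\hline\hline
$-1$ & $2^{m-1}-1+A/16$\\ \hline
$-1+2^{(m+1)/2}$ & $2^{m-2}-A/24+(1-\varepsilon)2^{(m-3)/2}$\\ \hline
$-1-2^{(m+1)/2}$ & $2^{m-2}-A/24-(1-\varepsilon)2^{(m-3)/2}$\\ \hline
$-1+2^{(m+3)/2}$ & $A/96+\varepsilon\,2^{(m-5)/2}$\\ \hline
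$-1-2^{(m+3)/2}$ & $A/96-\varepsilon\,2^{(m-5)/2}$\\ \hline
\end{tabular}
\end{table}

\begin{IEEEproof}
For $i=1,3$, let $n_i^\pm$ be the number of $\tau$ with $C_d(\tau)+1=\pm2^{(m+i)/2}$. Put
$n_i=n_i^++n_i^-$ and $\Delta_i=n_i^+-n_i^-$. By (\ref{eqn-moment}) and Lemmas \ref{lem-five},
\ref{lem-N3} and \ref{lem-N4},
\begin{align*}
(2Q)^{1/2}(\Delta_1+2\Delta_3)&=Q, & 2Q(n_1+4n_3)&=Q^2,\\
(2Q)^{3/2}(\Delta_1+8\Delta_3)&=(2+6\varepsilon)Q^2, & 4Q^2(n_1+16n_3)&=2Q^3+Q^2A .
\end{align*}
Hence $n_3=A/48$, $n_1=Q/2-A/12$, $\Delta_3=\varepsilon2^{(m-3)/2}$ and
$\Delta_1=(1-\varepsilon)2^{(m-1)/2}$. The value $-1$ occurs $Q-1-n_1-n_3$ times. This gives the table.
The formula in (i) is Lemma \ref{lem-known}(a). The estimate in (ii) is Weil's bound for $\mathcal X$.
For $m\ge17$ it gives $0<A<2Q$, which makes all five frequencies positive.
\end{IEEEproof}

\begin{example}
Let $m=13$ and take $k=2$ or $3$ in (i), so that $d=205$ or $3641$. Then $G_{13}=-25$, $K_{13}=-181$ and
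$A=8736$. The values $-257,-129,-1,127,255$ occur $91,1652,4641,1716,91$ times.
\end{example}

\begin{example}
Let $m=9$. In (i), $A=480$, and the values $-65,-33,-1,31,63$ occur $1,108,285,108,9$ times. In (ii),
since $3\equiv-3\cdot5\pmod 9$, the decimation is equivalent to a Kasami--Welch decimation, and $A=0$. So the
two families have different distributions.
\end{example}

\section{Summary and concluding remarks}\label{sec-concl}

We have found the distribution of $(2^{5k}+1)/(2^k+1)$ in closed form for all $k$ prime to $m$. For
$(2^{5k}+1)/(2^{3k}+1)$ we have expressed it through a single curve $\mathcal X$, the same for all $m$ and
$k$. We have not computed the zeta function of $\mathcal X$. That finite computation would turn
Theorem \ref{thm-main}(ii) into an explicit recurrence as well. When $e=\gcd(k,m)>1$, Theorem \ref{thm-indep}
reduces both families to $k=e$, but we give no formula for that case.

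Theorem \ref{thm-key} also has the following consequence, with no restriction on the characteristic or
on the parity of $n$.

\begin{theorem}
Let $s,r\ge0$ and $u\ge1$ be integers with $\gcd(u,n)=1$. The weight distribution of the cyclic code
$$
\Big\{\Big(\tr_{\gf_{q^n}/\gf_q}\Big(bx+\sum_{i=0}^ra_ix^{q^{k(s+iu)}+1}\Big)\Big)_{x\in\gf_{q^n}^*}
:\ b,a_0,\ldots,a_r\in\gf_{q^n}\Big\}
$$
is the same for all $k$ prime to $n$. So is that of its subcode with $b=0$.
\end{theorem}

\begin{IEEEproof}
Take $\sigma(x)=x^{q^{ku}}$ and $I=\{j,\ldots,j+r\}$ with $ju\equiv s\pmod n$. The quadratic part is then
$B_{\sigma,{\bf a}}(x,x)$. Its weight, and the multiset of weights obtained by adding all linear forms
to it, depend only on the class of $B_{\sigma,{\bf a}}$. Every codeword arises as often as the zero word does.
\end{IEEEproof}

\section*{Appendix I}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

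We prove Theorem \ref{thm-key} in three steps. The forms are first replaced by lattices with a
semilinear operator. Each lattice is then marked by an endomorphism that generates a large commutative
field. Finally, an element of that field is used to change the semilinear operator, and with it $\sigma$.

Let $K=\gf_q$, $F=\gf_{q^n}$ and $\phi(x)=x^q$. For an indeterminate $z$, put
$$
\Bbbk=K(z),\qquad \cA=F[z,z^{-1}],\qquad R=K[z+z^{-1}],\qquad \Bbbk^+=K(z+z^{-1}).
$$
The map $\phi$ acts on $F(z)$ through the coefficients. A bar denotes the involution $z\mapsto z^{-1}$,
which fixes $F$. For a commutative $K$-algebra $L$ we write $L_F=F\otimes_KL$ and
${\rm N}(c)=c\,\phi(c)\cdots\phi^{n-1}(c)$ for $c\in L_F$. Besides the double centralizer theorem, we use
two standard facts.

\begin{itemize}
\item[F1] Let $L$ be a finite product of complete discrete valuation rings over $K$ with finite residue
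fields. Every unit of $L$ is the norm of a unit of $L_F$, and every unit of $L_F$ of norm $1$ is
$g/\phi(g)$ for a unit $g$. The latter also holds when $L$ is a finite product of fields \cite{Serre}.
\item[F2] On a central division algebra of degree $r$ over a local field with residue field $\gf_{q'}$,
the order of the reduced norm is a valuation onto $\mathbb Z$. Let $\fO$ and $\fP$ be its ring and maximal
ideal. Then $|\fO/\fP|=q'^{\,r}$, the ideal $\fP^r$ is generated by a uniformizer of the center, and the
dual of $\fO$ under the reduced trace is $\fP^{1-r}$ \cite[Sections 13, 14]{Reiner}.
\end{itemize}

\section*{Auxiliary results for proving Theorem \ref{thm-key}}

\subsection{From forms to lattices}

Let $\kappa$ be an integer prime to $n$.

\begin{definition}
A $\kappa$-lattice is a triple $X=(M,\Phi,H)$. Here $M$ is a free $\cA$-module of rank $n$, and $\Phi$
is a $\phi$-semilinear map of $M$ with $\Phi^n=z^\kappa$. The biadditive map $H:M\times M\to\cA$ has nonzero
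Gram determinant and satisfies
$$
H(ax,by)=a\bar b\,H(x,y)\quad(a,b\in\cA),\qquad H(\Phi x,\Phi y)=\phi(H(x,y)).
$$
\end{definition}

A change of basis multiplies the Gram determinant by a constant. Its lowest and highest exponents $(j,l)$
are called the \emph{type} of $X$. On $M/(z-1)M$ we have $\Phi^n=1$. The vectors fixed by $\Phi$ there form a
$K$-space of dimension $n$, on which $H$ induces a $K$-valued bilinear form. Its congruence class is
denoted by $[X]$. Multiplication by $z$ is an automorphism of $X$, and we put
$\omega(X)=1/|{\rm Aut}(X)/\langle z\rangle|$.

\begin{lemma}\label{lem-lattice}
Let $\sigma^\kappa=\phi$ and $j\le l$. There are finitely many isomorphism classes of $\kappa$-lattices of
type $(j,l)$. The number of ${\bf a}=(a_j,\ldots,a_l)$ with $a_ja_l\ne0$ and
$B_{\sigma,{\bf a}}\in\mathfrak c$ is $n(q^n-1)\sum\omega(X)$, summed over those classes with $[X]=\mathfrak c$.
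\end{lemma}

\begin{IEEEproof}
Let $\cO=F[U,U^{-1}]$ be the skew Laurent polynomial ring with $Ua=\sigma(a)U$, and identify $z$ with $U^n$.
It is a principal ideal domain whose units are the monomials $aU^i$, $a\ne0$. It has the anti-involution
$(aU^i)^*=U^{-i}a$. Its ring of fractions $D$ is a central division algebra of degree $n$ over $\Bbbk$. Let
$\pi:\cO\to\cA$ keep the terms whose exponent is divisible by $n$.

The powers $U^{\kappa i}$, $0\le i<n$, form a left $\cA$-basis of $\cO$. So a pair $(M,\Phi)$ is the same as a
torsion-free left $\cO$-module of rank one, with $U^\kappa$ acting as $\Phi$. We may therefore take $M=\cO$.
The map $x\mapsto H(x,1)$ is $\cA$-linear, so it equals $\pi(xP)$ for a unique $P\in\cO$. Since $U$ is a
power of $U^\kappa$ times a power of $z$, we have $H(Ux,Uy)=\sigma(H(x,y))$. It follows that
$$
H(x,y)=\pi(xPy^*).
$$
Conversely, every $P=\sum a_iU^i\ne0$ defines a $\kappa$-lattice in this way. The Gram matrix in the basis
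$1,U,\ldots,U^{n-1}$ is the matrix of right multiplication by $P$, so its determinant is the reduced norm of
$P$. This norm is $\pm z$ for $P=U$. By F2, applied to $F((U))$ and $F((U^{-1}))$, the type consists of the lowest
and highest exponents of $U$ in $P$.

Now work modulo $z-1$ and put $\nu=1+U+\cdots+U^{n-1}$. The fixed vectors are the $\nu x$ with $x\in F$. We have
$\nu^*=U\nu=\nu$, and $\nu c\nu=\tr_{F/K}(c)\nu$ for $c\in F$. Hence
$H(\nu x,\nu y)=\pi(\nu xPy\nu)=B_{\sigma,{\bf a}}(x,y)$.

Finally, the group $\cO^\times/\langle z\rangle$ has order $n(q^n-1)$ and acts by $P\mapsto gPg^*$. Its
orbits are the isomorphism classes, and its stabilizers are isomorphic to the groups
${\rm Aut}(X)/\langle z\rangle$. The lemma follows by counting orbits.
\end{IEEEproof}

\subsection{Markings}

Let $X$ be a $\kappa$-lattice and $V=M\otimes_\cA F(z)$. The $F(z)$-linear maps of $V$ that commute with
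$\Phi$ form an algebra $\mathcal C\cong D^{\rm op}$. Define the asymmetry $\xi$ and the adjoint $\gamma^\dagger$ by
$$
H(\xi x,y)=\overline{H(y,x)},\qquad H(\gamma x,y)=H(x,\gamma^\dagger y).
$$
Directly from these definitions, $\xi$ lies in $\mathcal C$ and commutes with all isometries, and $\dagger$
preserves $\mathcal C$. Moreover
$$
z^\dagger=z^{-1},\qquad \xi^\dagger=\xi^{-1},\qquad \gamma^{\dagger\dagger}=\xi^{-1}\gamma\xi .
$$

Let $\mu$ be the minimal polynomial of $\xi$ over $\Bbbk$. It determines the field $E=\Bbbk(\xi)$ together with
its involution. The centralizer $\cZ$ of $\xi$ in $\mathcal C$ is a central division algebra over $E$ of degree
$r=n/[E:\Bbbk]$, and $\dagger$ is an involution of $\cZ$. Let $E^+$ and $\cZ^+$ be the sets of fixed elements.
By Galois descent, $E=E^+\otimes_{\Bbbk^+}\Bbbk$ and $\cZ=\cZ^+\otimes_{\Bbbk^+}\Bbbk$.

For each $\mu$ fix a nonzero $\Bbbk^+$-linear map $\lambda:E^+\to\Bbbk^+$, and extend it $\Bbbk$-linearly to $E$.
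Then
$$
\langle\gamma,\gamma'\rangle=\lambda\big({\rm Trd}_{\cZ/E}(\gamma\gamma')\big)
$$
is a nondegenerate $\Bbbk^+$-bilinear form on $\cZ^+$. The set
$\Gamma=\{\gamma\in\cZ^+:\gamma M\subseteq M\}$ is a free $R$-module of rank $nr$ that spans $\cZ^+$. Let $\delta(X)$
be its Gram determinant, taken modulo $K^*$.

The algebra $D\otimes_\Bbbk K((z))=F((U))$ is a division algebra. So $\hat E=E\otimes_\Bbbk K((z))$ is a local
field, and $\hat\cZ=\cZ\otimes_\Bbbk K((z))$ is a central division algebra of degree $r$ over it. Fix a positive
integer $\rho\equiv1\pmod n$. A \emph{marking} of $X$ is an element $\gamma\in\Gamma$ whose reduced norm to $E$ has
order $-\rho$ in $\hat E$.

\begin{lemma}\label{lem-mark}
Every marking satisfies $[E(\gamma):\Bbbk]=n$. If $\rho$ is large enough in terms of $X$, the number of markings
of $X$ is positive and is determined by $q$, $n$, $\rho$, $\mu$ and $\delta(X)$. In particular it does not
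otherwise depend on $\kappa$.
\end{lemma}

\begin{IEEEproof}
The reduced norm of $\gamma$ is the $r/[E(\gamma):E]$-th power of an element of $E$. Since $\gcd(\rho,r)=1$, we get
$[E(\gamma):E]=r$.

We have $\hat\cZ=\cZ^+\otimes_{\Bbbk^+}K((z))$. Let $|z|=1/q$. Normalize Haar measure on $\hat\cZ$ so that the
$K[[z]]$-span of any basis $(b_i)$ has volume $|\det\langle b_i,b_{i'}\rangle|^{1/2}$. Since
$K((z))=R\oplus zK[[z]]$, the subgroup $\Gamma$ is discrete and cocompact, with covolume $q^{-nr}|\delta(X)|^{1/2}$.

Let $\fO$ and $\fP$ be as in F2 for $\hat\cZ$, and let $\mathfrak o$ be the valuation ring of $\hat E$. The dual of $\fO$
under $\langle\ ,\ \rangle$ is $\fO^\#=\mathfrak a\fP^{1-r}$, where
$\mathfrak a=\{c\in\hat E:\lambda(c\mathfrak o)\subseteq K[[z]]\}$. Our normalization gives
${\rm vol}(\fO)\,{\rm vol}(\fO^\#)=1$. By F2, ${\rm vol}(\fP^i)$ therefore depends only on $q$, $n$, $\mu$ and $i$.

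The markings are the elements of $\Gamma$ in $\fP^{-\rho}\setminus\fP^{1-\rho}$. For large $\rho$ we have
$\Gamma+\fP^{1-\rho}=\hat\cZ$, and their number is then
$$
\frac{{\rm vol}(\fP^{-\rho})-{\rm vol}(\fP^{1-\rho})}{q^{-nr}|\delta(X)|^{1/2}} .
$$
\end{IEEEproof}

\subsection{Changing the generator}

An isomorphism of marked lattices is an isomorphism of lattices that carries one marking to the other.

\begin{lemma}\label{lem-twist}
Let $\kappa$ and $\kappa'=\kappa+2h$ be prime to $n$. There is a bijection between the isomorphism classes of marked
$\kappa$-lattices and those of marked $\kappa'$-lattices. It preserves the type, $[X]$, $\mu$, $\delta(X)$ and the
group ${\rm Aut}(X,\gamma)/\langle z\rangle$.
\end{lemma}

\begin{IEEEproof}
We sort the marked lattices by $\mu$ and by the minimal polynomial of $\gamma$ over $E$, and treat each choice
separately. A choice fixes a field $L=\Bbbk(\xi,\gamma)$ of degree $n$ over $\Bbbk$, with the involution
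$\bar z=z^{-1}$, $\bar\xi=\xi^{-1}$, $\bar\gamma=\gamma$. We may assume that it occurs for one of $\kappa,\kappa'$,
say for $\kappa$. The algebra $L_F$ acts on $V$, with $\Phi c=\phi(c)\Phi$ and $H(cx,y)=H(x,\bar cy)$.

\emph{Step 1: a global element.} The algebra $L_F$ is a product of fields that $\phi$ permutes transitively. So
$V$ is free over $L_F$, and its rank is one by comparing dimensions. If $x_0$ is a generator and $\Phi x_0=cx_0$,
then ${\rm N}(c)=z^\kappa$. Since $z^n$ is also a norm, $z$ is a norm. Fix $u_0\in L_F^\times$ with
${\rm N}(u_0)=z^h$ and put $u=u_0/\bar u_0$. Then
\begin{equation}\label{eqn-u}
{\rm N}(u)=z^{2h},\qquad u\bar u=1 .
\end{equation}

\emph{Step 2: local elements.} For a maximal ideal $\fp$ of $R$, a subscript $\fp$ denotes the tensor product
with the completion of $R$ at $\fp$. By F1 there are $\eta_0\in\cA_\fp^\times$ with ${\rm N}(\eta_0)=z^h$ and
$g_0\in L_{F,\fp}^\times$ with $u_0=\eta_0g_0/\phi(g_0)$. Put $\eta_\fp=\eta_0/\bar\eta_0$ and $g_\fp=g_0/\bar g_0$.
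Then
\begin{equation}\label{eqn-g}
u\,\phi(g_\fp)=\eta_\fp g_\fp,\qquad g_\fp\bar g_\fp=1 .
\end{equation}
Let $\mathcal S$ be the integral closure of $R$ in $L$. For all but finitely many $\fp$, the element $u_0$ is a unit of
$\mathcal S_{F,\fp}$. For these $\fp$ we use F1 to choose $g_0$ as a unit of that ring. All these choices are made
once for $L$, and do not depend on the lattice.

\emph{Step 3: the new lattice.} Given a marked $\kappa$-lattice $(X,\gamma)$, keep $V$, $H$ and $\gamma$, and put
$\Phi'=u\Phi$. By (\ref{eqn-u}), $\Phi'^n=z^{\kappa'}$ and $H(\Phi'x,\Phi'y)=\phi(H(x,y))$. For all but finitely many
$\fp$ the lattice $M_\fp$ is stable under $\mathcal S$, and then $g_\fp M_\fp=M_\fp$. So there is a unique
$\cA$-lattice $M'$ in $V$ with $M'_\fp=g_\fp M_\fp$ for all $\fp$. By (\ref{eqn-g}), $g_\fp$ is an isometry of $H$ and
\begin{equation}\label{eqn-intertwine}
\Phi'g_\fp=\eta_\fp\,g_\fp\Phi .
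\end{equation}
Thus $\Phi'M'=M'$ and $H(M',M')\subseteq\cA$, so $X'=(M',\Phi',H)$ is a $\kappa'$-lattice. It has the same
asymmetry $\xi$. The map $\gamma$ is self-adjoint, commutes with $\Phi'$ and $\xi$, and stabilizes $M'$. For both
lattices its reduced norm to $E$ is its norm from $L$ to $E$. So $\gamma$ is a marking of $X'$.

The same construction with $u^{-1}$ and $g_\fp^{-1}$ is inverse to this one. An isomorphism of marked lattices is
$L_F$-linear, so it commutes with $u$ and $g_\fp$. We therefore get a bijection of isomorphism classes that
preserves automorphism groups.

\emph{Step 4: the invariants.} The Gram determinants of $M$ and $M'$ differ by a factor $c\bar c$ with
$c\in F(z)^*$. The lattices are isometric at every $\fp$, so $c\bar c$ is a unit of $\cA$. Being fixed by the bar, it is
constant. Hence the type is preserved.

Take $\fp=(z+z^{-1}-2)$. Modulo $z-1$ the bar is trivial, so $\eta_\fp\equiv1$. By (\ref{eqn-intertwine}), $g_\fp$
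induces an isometry from $M/(z-1)M$ to $M'/(z-1)M'$ that carries $\Phi$ to $\Phi'$. Hence $[X']=[X]$.

For every $\fp$, the element $\eta_\fp$ is a scalar. So (\ref{eqn-intertwine}) shows that conjugation by $g_\fp$ is an
$E_\fp$-algebra isomorphism from $\cZ_\fp$ to $\cZ'_\fp$. It commutes with $\dagger$ and carries $\Gamma_\fp$ onto
$\Gamma'_\fp$. Thus $\delta(X)$ and $\delta(X')$ have the same order at every $\fp$, and they agree modulo $K^*$.
\end{IEEEproof}

\section*{The proof of Theorem \ref{thm-key}}

Let $\sigma$ and $\sigma'$ be generators, and choose $\kappa,\kappa'$ with
$\sigma^\kappa=\sigma'^{\kappa'}=\phi$. If $n$ is even, both are odd. If $n$ is odd, we can make both odd by adding $n$.
So $\kappa'-\kappa$ is even.

Sort the nonzero vectors ${\bf a}$ by the positions $j,l$ of their first and last nonzero entries. By Lemma
\ref{lem-lattice}, it suffices to show that $\sum\omega(X)$, taken over the classes with a given type, $[X]$, $\mu$ and
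$\delta(X)$, is the same for $\kappa$ and $\kappa'$. Choose $\rho$ large enough for the finitely many lattices involved.
By Lemma \ref{lem-mark}, all of them have the same number $w>0$ of markings. The group ${\rm Aut}(X)$ permutes the
markings of $X$ by conjugation, so
$$
w\sum_X\omega(X)=\sum_{(X,\gamma)}\frac1{|{\rm Aut}(X,\gamma)/\langle z\rangle|},
$$
where both sums run over isomorphism classes. By Lemma \ref{lem-twist}, the right side is the same for $\kappa$ and
$\kappa'$. Dividing by $w$ proves the theorem. \hfill$\blacksquare$

\section*{Appendix II}

{\em Proof of Lemma \ref{lem-curve}}: We work over the algebraic closure of $\gf_2$. Let $Z$ be the divisor cut out by
$\sum x_i^{11}=0$ on the smooth cubic surface $\sum x_i^3=0$ in $\mathbb P^3$. The gradients $(x_i^2)$ and $(x_i^{10})$ are
proportional only if all nonzero coordinates are equal. So $Z$ is a reduced curve whose singular points are
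$(1,1,1,1)$ and the six permutations of $(1,1,0,0)$.

These points lie in the plane $\sum x_i=0$. The plane meets the surface in a divisor $\Pi$ consisting of three lines,
and all three lie in $Z$. Hence $Y=Z-\Pi$ is linearly equivalent to $10\Pi$ and meets $\Pi$ only at the seven singular
points. The curve (\ref{eqn-A}) is $Y\setminus\Pi$, so it is smooth. Since $\Pi^2=3$ and the canonical class of the surface
is $-\Pi$, the arithmetic genus of $Y$ is $1+\frac12\cdot10\cdot9\cdot3=136$.

On the surface, $\sum x_i^{11}=\sum x_i^3(x_i+1)^8$. At $(1,1,0,0)$, put $x_1=1$ and use $x_3,x_4$ as local coordinates.
The leading form is $x_3^3+x_4^3$. One of its three branches lies in $\Pi$, so $Y$ has a node whose tangents are conjugate
over $\gf_4$.

At $(1,1,1,1)$, put $x_4=1$ and $x_i=1+w_i$ for $i\le3$. The equation of the surface shows that $w_1+w_2+w_3$ vanishes to
order at least three. So in the local coordinates $w_1,w_2$ the leading form is
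$$
w_1^9+w_2^9+(w_1+w_2)^9=w_1^8w_2+w_1w_2^8 .
$$
The three branches defined over $\gf_2$ form $\Pi$. Thus $Y$ has an ordinary sixfold point whose tangents are defined over
$\gf_8$ and not over $\gf_2$.

Suppose that $Y=Y_1+Y_2$ with $Y_1$ of degree $a$, $1\le a\le15$. The two parts meet only at the singular points, so
$Y_1\cdot Y_2\le6+9=15$. The Hodge index theorem gives $Y_1\cdot Y_2=10a-Y_1^2\ge10a-a^2/3$, which exceeds $15$ when $a\ge2$.
If $a=1$, then $Y_1$ is a line outside the plane and passes through at most one singular point. Then $Y_1\cdot Y_2\le5$,
again contradicting the lower bound. So $Y$ is absolutely irreducible, of genus $136-6-15=115$.

The points of $\mathcal X$ above $\Pi$ are twelve points with field of definition $\gf_4$ and six with field of definition
$\gf_8$. For odd $m$ only the latter six can be rational over $\gf_Q$, and they are rational exactly when $3\mid m$.
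\hfill$\blacksquare$

\end{document}
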